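\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath}
\def\E{\mathbb E}
\def\R{\mathbb R}
\def\P{\mathbb P}
\def\cF{{\mathcal F}}
\def\cC{{\mathcal C}}
\def\cG{{\mathcal G}}
\def\cV{{\mathcal V}}
\def\vt{\vartheta}
\def\eps{\varepsilon}
\newtheorem{Def}{Definition}
\newtheorem{Prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{Theo}{Theorem}

\begin{document}

\title[QML estimation of invertible EGARCH(1,1) models]{Stable QML estimation of the EGARCH(1,1) model on its whole invertibility domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We stabilize the Gaussian Quasi Maximum Likelihood Estimator (QMLE) of the EGARCH(1,1) model by bounding the sensitivity of the volatility filter along the observed path. The resulting method is strongly consistent, on any compact set of stationary parameters, as soon as $\E\log|\beta_0-(\gamma_0Z_0+\delta_0|Z_0|)/2|<0$. This is the threshold for invertibility found by Sorokin. No contraction of the filter and no sign constraint is assumed. Asymptotic normality holds under the moment conditions that define the limiting covariance matrix, without further invertibility or mixing assumptions. We also prove that some stabilization is needed: on suitable compact sets the unconstrained QMLE is inconsistent, even for Gaussian innovations.
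\end{abstract}

\maketitle

\section{Introduction}

Among the descendants of the ARCH and GARCH models \cite{engle,bollerslev}, the EGARCH(1,1) model of Nelson \cite{nelson} is a standard tool for describing an asymmetric response of volatility to shocks. With independent and identically distributed (iid) innovations $Z_t$ and $h_t=\log\sigma_t^2$, it reads
\begin{equation}\label{model}
X_t=\sigma_tZ_t,\qquad h_{t+1}=\alpha_0+\beta_0h_t+W_t,\qquad W_t=\gamma_0Z_t+\delta_0|Z_t|.
\end{equation}
Given a parameter $\theta=(\alpha,\beta,\gamma,\delta)$ and an initial value $x$, one approximates $h_t$ by the filter
\begin{equation}\label{filter}
g_1=x,\qquad g_{t+1}=\alpha+\beta g_t+\gamma z_t+\delta|z_t|,\qquad z_t=X_te^{-g_t/2}.
\end{equation}
The QMLE minimizes over $\theta$ in a compact set $\Theta$, for a fixed $x=x_0$, the criterion
$$L_n(\theta,x)=\sum_{t=1}^n(g_t+z_t^2).$$

The known asymptotic theory requires \eqref{filter} to be a random contraction. Building on Straumann and Mikosch \cite{SM}, Wintenberger \cite{W} uses the condition INV($\theta$): $\delta\ge|\gamma|$ and
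$$\E\log\max\big\{\beta,\ \tfrac12(\gamma X_0+\delta|X_0|)e^{-\alpha/(2(1-\beta))}-\beta\big\}<0 .$$
He obtains the strong consistency of the QMLE when INV holds on all of $\Theta$. He also introduces a Stable QMLE, constrained by an empirical version of INV, which is consistent under INV($\theta_0$). His Theorem 6 gives asymptotic normality under INV on $\Theta$, geometric ergodicity and the moment condition {\bf (MM)} recalled in Section \ref{sec:an}. Blasques, Gorgi, Koopman and Wintenberger clarify this theory in \cite{note} and extend its consistency part to observation-driven models in \cite{BGKW}, again under a contraction condition. Heavy-tailed innovations are treated in \cite{AA}. Estimators that avoid the filter, and do not use the quasi likelihood, are studied in \cite{Zaf,HL}.

It is suggested in \cite{W} that INV is not sharp. The natural threshold is the sign of
$$\lambda=\E\log|V_0|,\qquad V_t=\beta_0-W_t/2,$$
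the Lyapunov exponent of the filter along the true volatility (see \cite{CT} for this local notion of invertibility). Indeed, assume that $\beta_0>0$, $\delta_0\ge|\gamma_0|$, and that $Z_0$ has a positive continuous density $f$ with $(1+|z|)f(z)$ bounded. Sorokin \cite[Theorems 3.1 and 3.3]{S} shows that the filter at $\theta_0$ then converges in probability to the true volatility if $\lambda<0$, and does not if $\lambda>0$.

The gap between INV($\theta_0$) and $\lambda<0$ is large. For any fixed $\delta_0\ge|\gamma_0|$ with $\delta_0>0$, INV($\theta_0$) fails when $\beta_0$ is close to $1$. This follows from Fatou's lemma, since $h_0-\alpha_0/(1-\beta_0)=\sum_{k\ge0}\beta_0^kW_{-k-1}$ increases to infinity as $\beta_0\uparrow1$. On the other hand, for Gaussian innovations {\bf (MM)}, which implies $\lambda<0$, is the inequality
$$\beta_0^2-\sqrt{2/\pi}\,\beta_0\delta_0+(\gamma_0^2+\delta_0^2)/4<1.$$
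It holds for every $\beta_0\in[0,1)$ when $(\gamma_0,\delta_0)=(-0.1,0.15)$. It also does when $(\gamma_0,\delta_0)=(-0.15,0.1)$, a case that INV excludes altogether.

We close this gap. We keep from \cite{W} the idea of an observable stability constraint, but we impose it only along the computed path. Theorem \ref{th:sc} gives strong consistency for all $\lambda<0$, and even for $\lambda=0$, when the initial value is estimated. With a fixed initial value it only asks in addition that the filter converge at the single point $\theta_0$. Theorem \ref{th:an} gives asymptotic normality under {\bf (MM)} alone. One would like to drop the constraint and prove the same results for Nelson's estimator. Theorem \ref{th:inc} shows that this is impossible.

Our proofs never construct a stationary filter at $\theta\ne\theta_0$. We use only that the filter is predictable and that the constrained filters have subexponential covering numbers. Combining such a covering with exponential inequalities is a classical device in minimum complexity and sieve estimation, see for instance \cite{BC}.

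Section \ref{sec:pre} describes the filter near the true volatility. Section \ref{sec:sc} defines the estimators and proves their consistency. Section \ref{sec:inc} deals with the unconstrained QMLE and Section \ref{sec:an} with asymptotic normality. The technical proofs are postponed to Section \ref{sec:pr}.

\section{Preliminaries}\label{sec:pre}

\subsection{The model}
Let $\E Z_0=0$, $\E Z_0^2=1$ and $\cF_t=\sigma(Z_s,\,s\le t)$. The following two assumptions are in force throughout.
\begin{description}
\item[(ST)] $|\beta_0|<1$, and $(h_t)$ is the stationary solution of \eqref{model}.
\item[(ID)] $(\gamma_0,\delta_0)\ne(0,0)$, and $Z_0$ is not concentrated on two points.
\end{description}
The set $\Theta$ is any compact subset of $\mathcal P=\R\times(-1,1)\times\R^2$ containing $\theta_0$. The letters $c,C$ denote positive deterministic constants, and $K,K'$ denote a.s. finite random variables that do not depend on $n$ or $t$. All may change from line to line.

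Put $U_t=(1,h_t,Z_t,|Z_t|)^T$, so that $\E|U_0|^2<\infty$. Since $Z_0$ takes both signs and at least three values, $1,Z_0,|Z_0|$ are linearly independent. Hence $h_0$ is not constant. As it is independent of $Z_0$,
\begin{equation}\label{id}
\P(u^TU_0\neq0)>0\quad\text{for all }u\neq0.
\end{equation}
We write $\vt=(\theta,x)$ and
$$d_t=g_t-h_t,\qquad q_t=e^{-d_t/2}-1,\qquad v_t=\beta-\tfrac12(\gamma z_t+\delta|z_t|).$$
For deterministic $\vt$, the error $d_t(\vt)$ is $\cF_{t-1}$-measurable. Subtracting \eqref{model} from \eqref{filter} gives
\begin{equation}\label{err}
d_{t+1}=(\theta-\theta_0)^TU_t+\beta d_t+(\gamma Z_t+\delta|Z_t|)q_t .
\end{equation}
We center the criterion as
$$D_n(\vt)=L_n(\vt)-\sum_{t=1}^n(h_t+Z_t^2)=\sum_{t=1}^n\big(d_t+Z_t^2(e^{-d_t}-1)\big).$$

\subsection{Invertible models}
For $\eps\in(0,1]$ let $A_t=|V_t|+C_0\eps(1+|Z_t|)$. If the constant $C_0$ is large enough, the mean value theorem shows that $|\theta-\theta_0|\le\eps$ and $|d_t|\le\eps$ imply
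\begin{equation}\label{tube}
|v_t|\le A_t,\qquad |d_{t+1}|\le A_t|d_t|+|\theta-\theta_0||U_t|,\qquad 1+|g_t|+|z_t|\le3|U_t|.
\end{equation}
When $\lambda<0$, we fix $\eps$ such that $\E\log A_0<0$, and then $p\in(0,1]$ such that $\E A_0^p<1$. The products $\prod_{i=1}^{t}A_i$ then tend to $0$ exponentially fast a.s. Let $R_t\ge3$ be the stationary solution of
$$R_{t+1}=A_tR_t+3|U_t|.$$
We shall use repeatedly a standard fact. If $\E A_0^r<1$ and $(F_t)$ is nonnegative, stationary and adapted with $\E F_0^r<\infty$, then the stationary solution of $y_{t+1}=A_ty_t+F_t$ is predictable and has a finite moment of order $r$. To see it, expand the series and use Minkowski's inequality if $r\ge1$, or subadditivity if $r\le1$. In particular $\E R_0^p<\infty$, and $\max_{t\le n+1}R_t=O(n^{1/p})$ a.s. by the Borel--Cantelli lemma.

For a fixed initial value $x_0$ we need invertibility at the true parameter only:
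\begin{description}
\item[(IN)] $\lambda<0$ and $d_t(\theta_0,x_0)\to0$ a.s.
\end{description}
This is weaker than INV($\theta_0$) with $\beta_0\ge0$ and $x_0\ge\alpha_0/(1-\beta_0)$. In that setting the maximum in INV($\theta_0$) dominates $|V_0|$, and the convergence is proved in \cite{SM}. The next result extends Sorokin's sufficient condition to almost sure convergence, to $\delta_0<|\gamma_0|$, and to innovations without a density.

\begin{Prop}\label{pr:inv}
Assume that $0\le\beta_0<1$, $\delta_0>-|\gamma_0|$, and that $0$ lies in the support of $Z_0$. If $\lambda<0$, then {\bf (IN)} holds for every $x_0\in\R$.
\end{Prop}
The proof is in Section \ref{sec:pr}.

\section{Strong consistency of the pathwise stable QMLE}\label{sec:sc}

\subsection{The estimators}
Together with the filter we compute its \emph{sensitivity}
$$s_1=1,\qquad s_{t+1}=|v_t|s_t+1+|g_t|+|z_t|.$$
It is observable and, up to a constant, bounds the gradient of $g_t$ with respect to $\vt$. We choose deterministic thresholds such that
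\begin{description}
\item[(B)] $\log B_n/\log n\to\infty$ and $\log B_n/n\to0$,
\end{description}
for example $B_n=n^{\log n}$. Define the compact set
$$\cC_n=\Big\{\vt\in\Theta\times[-\log n,\log n]:\ \max_{t\le n+1}s_t(\vt)\le B_n\Big\}.$$

\begin{Def}
The \emph{joint} estimator $\hat\vt_n^J=(\hat\theta_n^J,\hat x_n)$ minimizes $L_n$ on $\cC_n$. The \emph{fixed start} estimator $\hat\vt_n^F=(\hat\theta_n^F,x_0)$ minimizes $L_n$ on $\cC_n\cap\{x=x_0\}$. The \emph{restarted} estimator $\hat\theta_n^R$ is the fixed start estimator computed from $X_k,\dots,X_n$, where $k=\lfloor\sqrt n\rfloor$, with initial value $g_k(\hat\vt_n^J)$.
\end{Def}
Any measurable choice of minimizers is allowed, with an arbitrary value if the constraint set is empty.

Assume $\lambda<0$. We say that an initial value $x$ is \emph{good} (for given $K$ and $c$) if
\begin{equation}\label{good}
|x|\le K\quad\text{and}\quad|d_t(\theta_0,x)|\le Ke^{-ct}\quad\text{for all }t\ge1.
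\end{equation}
By \eqref{tube}, the value $h_1$ is good, and so is $x_0$ under {\bf (IN)}. Moreover, if $x_n-h_1\to0$ in probability, then $x_n$ is good with probability tending to one, for some $K,c$ not depending on $n$. Indeed, $|d_t|\le|d_1|\prod_{i<t}A_i$ for all $t$ as soon as $|d_1|\sup_t\prod_{i<t}A_i\le\eps$.

Let $\tau$ be the first time at which $Ke^{-c\tau}\le\eps/2$. For good $x$, the quantities $s_1,\dots,s_\tau$ at $(\theta_0,x)$ are bounded by continuity. Then \eqref{tube} gives $s_t\le K'R_t$ for $t\ge\tau$. Since also $Z_t^2=O(t)$ a.s., we have, uniformly over good $x$,
\begin{equation}\label{ref}
|D_n(\theta_0,x)|\le K'\quad\text{and}\quad(\theta_0,x)\in\cC_n\quad\text{for $n$ large, a.s.}
\end{equation}

\subsection{Strong consistency}
\begin{Theo}\label{th:sc}
Assume {\bf (B)}. Let $\hat\vt_n=(\hat\theta_n,\cdot)$ be one of the following:
\begin{enumerate}
\item[(i)] $\hat\vt_n^F$, when {\bf (IN)} holds;
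\item[(ii)] $\hat\vt_n^J$, when $\lambda<0$;
\item[(iii)] $\hat\vt_n^J$, when $\lambda=0$, $\E(\log|V_0|)^2<\infty$ and $\log B_n\ge n^{2/3}$.
\end{enumerate}
Then, almost surely,
$$\hat\theta_n\to\theta_0\qquad\text{and}\qquad\frac1n\sum_{t=1}^n\big(g_t(\hat\vt_n)-\log\sigma_t^2\big)^2\to0.$$
\end{Theo}

The proof rests on two lemmas, proved in Section \ref{sec:pr}, which need no assumption on $\lambda$. We measure the distance from a filter to the true volatility by
$$T_n(\vt)=\sum_{t=1}^n\big(d_t^2\wedge1+Z_t^2q_t^2\big).$$
For a constant $\kappa>0$, put $\bar q_t=q_t\wedge\kappa$, $\xi_t=Z_t^2-1$ and $M_n(\vt)=\sum_{t=1}^n\xi_t\bar q_t$. Note that $\bar q_t$ is a bounded Lipschitz function of $d_t$, and that $|\bar q_t|\le|q_t|$ and $|\bar q_t|\le C(|d_t|\wedge1)$.

\begin{lem}\label{lem:low}
There are constants $\kappa$ and $C$ such that, a.s. for $n$ large and for all $\vt\in\Theta\times\R$:
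\begin{enumerate}
\item[(a)] $n|\theta-\theta_0|^2\le CT_n$;
\item[(b)] $\sum_{t=1}^nd_t^2\le C(T_n+d_1^2)$;
\item[(c)] $D_n\ge T_n/16-d_1^2+2M_n$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:net}
Under {\bf (B)}, for $n$ large there is a deterministic finite set $\cG_n\subset\Theta\times\R$, with $\log|\cG_n|\le C\log B_n$, having the following property. For each $\vt\in\cC_n$ there is $\vt'\in\cG_n$ such that $\max_{t\le n}|g_t(\vt)-g_t(\vt')|\le n^{-2}$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{th:sc}]
We first show that $\sup_{\cC_n}|M_n|=o(n)$ a.s. By Lemma \ref{lem:net}, replacing $\cC_n$ by $\cG_n$ costs at most $Cn^{-2}\sum_{t\le n}|\xi_t|\to0$. Write $\xi_t=\xi_t'+\xi_t''$, where $\xi_t'$ is the centered version of $\xi_t1_{\{|\xi_t|\le m\}}$. At each point of $\cG_n$ the sum $\sum\xi_t'\bar q_t$ is a martingale with increments bounded by $Cm$. Azuma's inequality gives, for $\eta>0$,
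$$\P\Big(\max_{\cG_n}\Big|\sum_{t\le n}\xi_t'\bar q_t\Big|>\eta n\Big)\le2|\cG_n|e^{-c\eta^2n/m^2},$$
which is summable by {\bf (B)}. The remaining part is bounded, uniformly in $\vt$, by $C\sum_{t\le n}|\xi_t''|=Cn(\E|\xi_0''|+o(1))$. Letting $m\to\infty$ proves the claim.

In cases (i) and (ii), \eqref{ref} shows that $D_n(\hat\vt_n)\le K'$ for $n$ large. In case (iii) we have $D_n(\theta_0,h_1)=0$ and
$$\max_{t\le n+1}s_t(\theta_0,h_1)\le\Big(1+3\sum_{t\le n}|U_t|\Big)\exp\Big(2\max_{k\le n}\Big|\sum_{t\le k}\log|V_t|\Big|\Big).$$
By the law of the iterated logarithm this is eventually less than $B_n$, and then $D_n(\hat\vt_n)\le0$.

Finally $d_1^2=O((\log n)^2)$ on $\cC_n$. Lemma \ref{lem:low}(c) therefore yields $T_n(\hat\vt_n)=o(n)$ a.s., and we conclude with (a) and (b).
\end{proof}

\section{Inconsistency of the unconstrained QMLE}\label{sec:inc}

Let $Y_t=\log X_t^2$. The $t$-th term of $L_n$ is smallest when $g_t=Y_t$. Although $g_t$ is computed before $X_t$ is observed, an unstable filter can nearly reach this value at all times, because the digits of $\theta$ can encode the sample.

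\begin{Theo}\label{th:inc}
Assume that $\E(\log|Z_0|)^2<\infty$ and that $x_0$ lies in the support of $Y_1$. For every compact set $\Theta_1\subset\mathcal P$ there are a deterministic segment $\Gamma\subset\{\beta=-1/2,\ \gamma=0,\ \delta>0\}$, a constant $c>0$ and an event of positive probability on which
$$\inf_{\theta\in\Gamma}L_n(\theta,x_0)\le\min_{\theta\in\Theta_1}L_n(\theta,x_0)-cn\quad\text{for all large }n.$$
The same holds with the unbounded set $\Gamma=\{\beta=\gamma=0,\ \delta>0\}$, and with a segment of this set if $|Z_0|$ is bounded away from $0$ and $\infty$.
\end{Theo}

For Gaussian innovations the hypotheses hold for all $x_0$ and all $\theta_0$, including those satisfying INV($\theta_0$). Take for $\Theta_1$ a neighborhood of $\theta_0$. On any compact $\Theta$ containing $\Theta_1$ and the segment, the QMLE then stays outside $\Theta_1$ for all large $n$ with positive probability.

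\begin{proof}
Put $e_t=g_t-Y_t$ and $\rho(e)=e+e^{-e}-1\ge c(e^2\wedge1)$. Then
$$L_n=\sum_{t\le n}(Y_t+1)+\sum_{t\le n}\rho(e_t).$$

\emph{Lower bound on $\Theta_1$.} Let $E_t(\theta)=Y_{t+1}-\alpha-\beta Y_t-\gamma\,\mathrm{sign}(X_t)-\delta$. By \eqref{filter}, $|E_t(\theta)|\le|e_{t+1}|+C|e_t|$ when $|e_t|\le1$ and $\theta\in\Theta_1$. Hence in all cases
$$E_t(\theta)^2\wedge1\le C\big(\rho(e_t)+\rho(e_{t+1})\big).$$
Since $|Z_0|$ is not constant, $Y_{t+1}$ is not $\cF_t$-measurable. So the continuous function $\theta\mapsto\E[E_0(\theta)^2\wedge1]$ is positive. The uniform ergodic theorem, for bounded continuous random functions on a compact set, gives $c_1>0$ such that $\min_{\Theta_1}\sum_{t\le n}\rho(e_t)\ge c_1n$ for $n$ large, a.s.

\emph{An orbit that follows the data.} Fix $\eta\in(0,1)$ such that $a^2-1-2\log a\le c_1/4$ for all $a\in I=[e^{-\eta},e^\eta]$. For large $\delta$, let
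$$\Gamma=\{(-a\delta,-1/2,0,\delta):a\in I\}.$$
Write $g_t=Y_t-2\log a+f_t$. On $\Gamma$, the recursion \eqref{filter} is equivalent to
\begin{equation}\label{back}
\Psi(f_t)=-f_{t+1}-\zeta_t,
\end{equation}
where
$$\Psi(f)=a\delta(1-e^{-f/2})+f/2,\qquad\zeta_t=Y_{t+1}+Y_t/2-3\log a.$$
As $\Psi$ is an increasing bijection of $\R$, we can solve \eqref{back} backwards from $f_n=0$. The solution is continuous in $a$.

Let $\bar\zeta_t=|Y_t|+|Y_{t+1}|+3\ge|\zeta_t|$ and $N_t=\sum_{j\ge0}2^{-j}\bar\zeta_{t+j}$. The sequence $(N_t)$ is stationary and ergodic, with $N_t\ge1$ and $\E N_0^2<\infty$. We have $\Psi(f)\ge f/2$ for $f\ge0$, and $|\Psi(f)|\ge a\delta|f|/2$ for $f\le0$. Therefore
$$f_t^+\le2(f_{t+1}^-+\bar\zeta_t),\qquad f_t^-\le2(f_{t+1}^++\bar\zeta_t)/(a\delta).$$
If $a\delta\ge16$, backward induction gives $-8N_t/(a\delta)\le f_t\le2N_t$. Then \eqref{back} gives $|\Psi(f_t)|\le4N_t$, and so $|1-e^{-f_t/2}|\le4N_t/(a\delta)$. This implies $f_t\le16N_t/(a\delta)$ when $N_t\le a\delta/8$. In the opposite case $f_t\le2N_t\le16N_t^2/(a\delta)$. Altogether, with $C$ not depending on $\delta$,
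$$|f_t|\le CN_t^2/\delta,\qquad\rho(e_t)=f_t-2\log a+a^2e^{-f_t}-1\le c_1/4+CN_t^2/\delta .$$
For $\delta$ large, the ergodic theorem shows that a.s., for $n$ large, all these orbits satisfy $\sum_{t\le n}\rho(e_t)\le c_1n/2$.

\emph{Matching the initial value.} The event $\{|Y_1-x_0|+CN_1^2/\delta<2\eta\}$ does not depend on $n$, and it has positive probability for $\delta$ large. On this event $g_1=Y_1-2\log a+f_1$ is larger than $x_0$ at $a=e^{-\eta}$ and smaller at $a=e^\eta$. So $g_1=x_0$ for some $a\in I$, and the corresponding orbit is the filter started at $x_0$. This proves the first assertion.

For $\beta=0$, equation \eqref{back} holds with $\Psi(f)=a\delta(1-e^{-f/2})$ and $\zeta_t=Y_{t+1}-2\log a$. Let $N=3+\max_{t\le n}|Y_t|$. If $\delta\ge CN$, the backward solution exists and satisfies $|f_t|\le CN/\delta\le1$. We conclude as above, on the event $\{|Y_1-x_0|<\eta\}$, by taking $\delta/N$ large. If $|Z_0|$ is bounded away from $0$ and $\infty$, then $N$ is bounded and one deterministic $\delta$ works for all $n$.
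\end{proof}

\section{Asymptotic normality}\label{sec:an}

Let $G_t$ be the stationary solution of $G_{t+1}=V_tG_t+U_t$, and let ${\bf J}=\E[G_0G_0^T]$. We use the condition introduced in \cite{W} for the existence of the limiting covariance matrix:
\begin{description}
\item[(MM)] $\E Z_0^4<\infty$ and $\E V_0^2<1$.
\end{description}
By Jensen's inequality it implies $\lambda<0$.

\begin{Theo}\label{th:an}
Assume {\bf (MM)} and that $\theta_0$ is interior to $\Theta$. Let $(B_n)$ satisfy {\bf (B)}, with $\log B_n$ bounded by a power of $\log n$. Then ${\bf J}$ is finite and invertible, and
$$\sqrt n(\hat\theta_n^R-\theta_0)\xrightarrow{d}\mathcal N\big(0,(\E Z_0^4-1){\bf J}^{-1}\big).$$
If {\bf (IN)} holds, for instance in the setting of Proposition \ref{pr:inv}, the same is true of $\hat\theta_n^F$. In both cases the fitted filter forecasts $\log\sigma_{n+1}^2$ with an error $O_P(n^{-1/2})$.
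\end{Theo}

Under {\bf (MM)}, by continuity, we can and do choose $p\in(2,3)$ and $\eps$ such that $\E A_0^p<1$. Then $\E R_0^p<\infty$. We set $\eta=(p-2)/50$.

The filter may be unstable at points arbitrarily close to $\theta_0$, so consistency alone does not allow a Taylor expansion. We first need a polynomial rate. The next two lemmas, proved in Section \ref{sec:pr}, concern any random $\hat\vt_n=(\hat\theta_n,\cdot)$ such that
\begin{equation}\label{approx}
\P(\hat\vt_n\in\cC_n)\to1\quad\text{and}\quad D_n(\hat\vt_n)^+=O_P(1),
\end{equation}
with $(B_n)$ as in Theorem \ref{th:an}. Put $b_n=\log B_n+(\log n)^2$.

\begin{lem}\label{lem:self}
Assume $\E Z_0^4<\infty$ and \eqref{approx}. For any deterministic $m=m_n\ge1$, with probability tending to one we have, at $\hat\vt_n$,
$$T_n\le Cmb_n+\frac Cm\sum_{t=1}^nZ_t^4\bar q_t^2\,1_{\{Z_t^2>m\}}.$$
\end{lem}

\begin{lem}\label{lem:rate}
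Under {\bf (MM)} and \eqref{approx}, $|\hat\theta_n-\theta_0|=O_P(n^{3\eta-1/2})$, and $d_{\lfloor\sqrt n\rfloor}(\hat\vt_n)\to0$ in probability.
\end{lem}

\begin{proof}[Proof of Theorem \ref{th:an}]
By \eqref{ref}, the joint estimator satisfies \eqref{approx}. Lemma \ref{lem:rate} shows that the initial value of the restarted estimator differs from $h_k$ by $o_P(1)$. We relabel time $k$ as time $1$, which does not change the law of the innovations and multiplies the sample size by $1+o(1)$. It is then enough to treat a minimizer $\hat\theta_n$ of $L_n(\cdot,x_n)$ on $\cC_n\cap\{x=x_n\}$, where $x_n$ is random and is good with probability tending to one. This covers $\hat\theta_n^F$ too.

We work on the event that $x_n$ is good, and drop $x_n$ from the notation. By \eqref{ref}, Lemma \ref{lem:rate} applies again. Thus, with probability tending to one, $\hat\theta_n$ is interior to the ball
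$$\cV_n=\{|\theta-\theta_0|\le r_n\},\qquad r_n=n^{4\eta-1/2}.$$
Our choice of $\eta$ ensures that $r_nn^{1/p}\to0$ and $r_nn^{3/p}=o(n)$.

\emph{Step 1: the filter is stable on $\cV_n$.} We have
\begin{equation}\label{grad}
\nabla g_{t+1}=v_t\nabla g_t+(1,g_t,z_t,|z_t|)^T .
\end{equation}
Recall that $|d_t(\theta_0)|\le\eps/2$ for $t\ge\tau$. Up to time $\tau$, the sensitivity and the first three derivatives of $g_t$ are bounded by some $K$, uniformly over $|\theta-\theta_0|\le1$ and good initial values. We claim that, for $n$ large,
$$|\nabla g_t|\le KR_t\quad\text{and}\quad|d_t|\le\eps\qquad\text{on }\cV_n,\text{ for }\tau\le t\le n+1.$$
Taking $K\ge2$, both bounds at time $t$ give the first one at time $t+1$, by \eqref{tube} and \eqref{grad}. The first bound gives the second, because $|d_t(\theta)|\le\eps/2+Kr_n\max_{s\le n+1}R_s$ by the mean value theorem. This proves the claim by induction.

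In the same way $s_t\le KR_t$ on $\cV_n$. So the constraint is not active on $\cV_n$, and $\nabla L_n(\hat\theta_n)=0$ with probability tending to one.

\emph{Step 2: the Hessian.} With $P_t=(0,1,-z_t/2,-|z_t|/2)^T$,
\begin{equation}\label{hess}
\nabla^2g_{t+1}=v_t\nabla^2g_t+\tfrac14(\gamma z_t+\delta|z_t|)\nabla g_t\nabla g_t^T+P_t\nabla g_t^T+\nabla g_tP_t^T.
\end{equation}
Differentiating once more, we obtain $|\nabla^jg_t|\le K'R_t^{(j)}$ on $\cV_n$, for $j=2,3$ and $\tau\le t\le n$. Here $R^{(2)}$ and $R^{(3)}$ are the stationary solutions of
\begin{align*}
R^{(2)}_{t+1}&=A_tR^{(2)}_t+(1+|Z_t|)R_t^2,\\
R^{(3)}_{t+1}&=A_tR^{(3)}_t+(1+|Z_t|)(R_t^3+R_tR^{(2)}_t).
\end{align*}
They have finite moments of orders $p/2$ and $p/3$ respectively, by independence, H\"older's inequality and the fact recalled in Section \ref{sec:pre}.

The third derivatives of $g_t+z_t^2$ are thus bounded on $\cV_n$ by
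$$K'(1+Z_t^2)\big(R_t^3+R_tR_t^{(2)}+R_t^{(3)}\big).$$
Apart from $K'$, this sequence is stationary with a finite moment of order $p/3<1$. By subadditivity and Markov's inequality, its sum over $t\le n$ is $O_P(n^{3/p})$. Hence
$$\sup_{\theta\in\cV_n}|\nabla^2L_n(\theta)-\nabla^2L_n(\theta_0)|=O_P(r_nn^{3/p})=o_P(n).$$

\emph{Step 3: the derivatives at $\theta_0$.} Let $H_t$ be the stationary solution of \eqref{hess} with $(\theta,z_t,\nabla g_t)$ replaced by $(\theta_0,Z_t,G_t)$. Both $G_t$ and $H_t$ are predictable, with $|G_t|\le R_t$ and $|H_t|\le CR_t^{(2)}$. Hence $\E|G_0|^2$ and $\E|H_0|$ are finite.

At $\theta_0$, the errors $d_t$ decay exponentially, while $Z_t$, $R_t$ and $R_t^{(2)}$ grow at most polynomially. So $y_t=|\nabla g_t-G_t|$ satisfies $y_{t+1}\le A_ty_t+Ke^{-ct}$ for $t\ge\tau$. Since $\E\log A_0<0$, the strong law of large numbers implies that $y_t$ decays exponentially. The same argument then applies to $|\nabla^2g_t-H_t|$. Consequently
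\begin{align*}
\nabla L_n(\theta_0)&=-\sum_{t\le n}\xi_tG_t+O_P(1),\\
\nabla^2L_n(\theta_0)&=\sum_{t\le n}\big(Z_t^2G_tG_t^T-\xi_tH_t\big)+O_P(1).
\end{align*}
The ergodic theorem gives $n^{-1}\nabla^2L_n(\theta_0)\to{\bf J}$ in probability. The central limit theorem for stationary ergodic square integrable martingale differences gives
$$n^{-1/2}\nabla L_n(\theta_0)\xrightarrow{d}\mathcal N\big(0,(\E Z_0^4-1){\bf J}\big).$$
If $u^TG_0=0$ a.s., then $u^TU_0=u^TG_1-V_0u^TG_0=0$ a.s., and $u=0$ by \eqref{id}. Thus ${\bf J}$ is invertible.

Expanding $\nabla L_n(\hat\theta_n)=0$ around $\theta_0$ and using Step 2 yields the limit law. Finally, by Step 1,
$$|d_{n+1}(\hat\theta_n)|\le|d_{n+1}(\theta_0)|+KR_{n+1}|\hat\theta_n-\theta_0|=O_P(n^{-1/2}).\qedhere$$
\end{proof}

Let us indicate what remains open. When $\lambda<0$ but $\E V_0^2\ge1$, we do not identify a limit law. If $Z_0$ has moments of all orders, Lemma \ref{lem:low}(a) and Lemma \ref{lem:self} with $m=n^a$ still give the rate $O_P(n^{-1/2+a})$ for every $a>0$, in cases (i) and (ii) of Theorem \ref{th:sc} and with $(B_n)$ as in Theorem \ref{th:an}. Also, Theorem \ref{th:inc} does not decide whether the unconstrained QMLE can fail when the innovations are Gaussian and $\Theta$ is a compact subset of $\{\beta\ge0,\ \delta\ge|\gamma|\}$.

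\section{Proofs of the technical results}\label{sec:pr}

\subsection{Proof of Proposition \ref{pr:inv}}
As in \cite{S}, we use the fact that at $\theta_0$ the error is a Markov chain:
$$d_{t+1}=\beta_0d_t+W_t(e^{-d_t/2}-1).$$
Let $\pi(y)$ be the probability that it tends to $0$ when $d_1=y$. By L\'evy's zero-one law, $\pi(d_t)$ converges a.s. to the indicator of $\{d_t\to0\}$. So it suffices to prove that $\inf_\R\pi>0$.

By \eqref{tube}, $\pi\ge1/2$ on a neighborhood of $0$. A sufficiently long run of sufficiently small $|W_t|$ has positive probability and maps any given compact set into this neighborhood. Hence $\pi$ is bounded away from zero on compact sets.

Let $y>1$. Whenever $d_t\ge0$ we have $|d_{t+1}-\beta_0d_t|\le|W_t|$. If $\beta_0=0$, the chain thus reaches a fixed compact set in one step with probability at least $1/2$. Otherwise, fix $a\in(\beta_0,1)$ and let $N\ge1$ be such that $\beta_0<\beta_0^Ny\le1$. By Markov's inequality, the event
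$$\{|W_t|\le Ca^{t-N}\text{ for }1\le t\le N\}$$
has probability at least $1/2$, for some $C$ not depending on $y$. On this event $|d_{t+1}-\beta_0^ty|\le C'a^{t-N}$ as long as $t\le N$ and $d_1,\dots,d_t\ge0$. So either $0\le d_{N+1}\le1+C'$, or the first negative value of the chain is at least
$$\inf_{j\ge0}\big(\beta_0^{1-j}-C'a^{-j}\big)>-\infty.$$
In both cases the chain hits a compact set that does not depend on $y$. By the strong Markov property, $\inf_{y\ge0}\pi(y)>0$.

Finally, as $\delta_0>-|\gamma_0|$ and $Z_0$ takes both signs, $\P(W_1\ge w)>0$ for some $w>0$. If $y$ is negative with $|y|$ large and $W_1\ge w$, then $d_2\ge-|y|+w(e^{|y|/2}-1)\ge0$. Hence $\inf_\R\pi>0$.\qed

\subsection{Proof of Lemma \ref{lem:low}}
(a) If $|d_t|\le1$, then \eqref{err} gives $|(\theta-\theta_0)^TU_t|\le|d_{t+1}|+C(1+|Z_t|)|d_t|$. Write $\theta-\theta_0=ru$ with $|u|=1$ and $r\ge0$. In all cases,
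$$(r^2\wedge1)\,\frac{(u^TU_t)^2\wedge1}{(1+|Z_t|)^2}\le C\big(d_t^2\wedge1+d_{t+1}^2\wedge1\big).$$
The fraction is bounded and continuous in $u$, and its expectation is positive by \eqref{id}. Sum over $t<n$ and apply the uniform ergodic theorem on the unit sphere. Since $r$ is bounded on $\Theta$, (a) follows.

(b) Let $\bar\beta=\max_\Theta|\beta|<1$. By \eqref{err}, $|d_{t+1}|\le\bar\beta|d_t|+r|U_t|+C|Z_tq_t|$. Young's convolution inequality gives
$$\sum_{t\le n}d_t^2\le C\Big(d_1^2+r^2\sum_{t\le n}|U_t|^2+\sum_{t\le n}Z_t^2q_t^2\Big).$$
We conclude with (a) and the ergodic theorem. The constant does not involve $\kappa$.

(c) Let $k\ge1$ and $\kappa=e^{k/2}-1$, so that $2\kappa\ge1$. Since $e^{-d_t}-1=q_t^2+2q_t$ and $q_t\ge\bar q_t$,
$$d_t+Z_t^2(e^{-d_t}-1)\ge Z_t^2q_t^2+(2\bar q_t+d_t)+2\xi_t\bar q_t.$$
If $d_t\ge-k$, then $\bar q_t=q_t$, and $2q_t+d_t\ge(d_t^2\wedge1)/8$ by Taylor's formula and convexity. If $d_t<-k$, then $2\bar q_t+d_t=2\kappa-|d_t|\ge1-d_t^2/k$. Hence
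$$D_n\ge T_n/8-k^{-1}\sum_{t\le n}d_t^2+2M_n.$$
It remains to use (b), with $k$ so large that $C/k\le1/16$.\qed

\subsection{Proof of Lemma \ref{lem:net}}
Let $a=B_n^{-4}$ and let $\cG_n$ be an $a$-net of $\Theta\times[-\log n,\log n]$ with at most $Ca^{-5}\log n$ points. Take $\vt\in\cC_n$ and $\vt'\in\cG_n$ with $|\vt-\vt'|\le a$. Put $y_t=|g_t(\vt')-g_t(\vt)|$. If $y_t\le1$, Taylor's formula in \eqref{filter} gives
$$y_{t+1}\le|v_t|y_t+C|z_t|y_t^2+4a(1+|g_t|+|z_t|),$$
where $v_t$, $g_t$ and $z_t$ are evaluated at $\vt$.

We show by induction that $y_t\le5as_t$ for $t\le n$. This is clear for $t=1$. If it holds at time $t$, then for $n$ large $y_t\le5aB_n\le1$ and $Cy_t^2\le25Ca^2B_n^2\le a$. Therefore
$$y_{t+1}\le5a|v_t|s_t+5a(1+|g_t|+|z_t|)=5as_{t+1}.$$
Thus $y_t\le5B_n^{-3}\le n^{-2}$ for all $t\le n$.\qed

\subsection{Proof of Lemma \ref{lem:self}}
We use the self-normalized supermartingale of Bercu and Touati \cite{BT}. The inequality $e^{y-y^2/2}\le1+y+y^2/2$, valid for all real $y$, shows that for deterministic $\vt'$ and $a\in(0,1]$,
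$$\E\exp\Big(-aM_n(\vt')-\frac{a^2}2\sum_{t\le n}(\xi_t^2+\E\xi_0^2)\bar q_t(\vt')^2\Big)\le1.$$
Apply Markov's inequality at level $n|\cG_n|$ and a union bound over $\cG_n$. Then pass from $\cG_n$ to $\hat\vt_n$ by Lemma \ref{lem:net}, using $\bar q_t(\vt')^2\le2\bar q_t(\hat\vt_n)^2+Cn^{-4}$. With probability tending to one we get, at $\hat\vt_n$,
$$-M_n\le a\sum_{t\le n}(\xi_t^2+\E\xi_0^2)\bar q_t^2+\frac{C\log B_n}a .$$
Now $\xi_t^2\le1+Z_t^4$ and $\sum_t\bar q_t^2\le CT_n$, while $\sum_tZ_t^4\bar q_t^21_{\{Z_t^2\le m\}}\le mT_n$. Lemma \ref{lem:low}(c) and \eqref{approx} then give, for some constant $C_1\ge1$ and with probability tending to one,
$$\frac{T_n}{16}\le C(\log n)^2+C_1amT_n+2a\sum_{t\le n}Z_t^4\bar q_t^21_{\{Z_t^2>m\}}+\frac{C\log B_n}a.$$
Choose $a=1/(32C_1m)$.\qed

\subsection{Proof of Lemma \ref{lem:rate}}
All quantities are evaluated at $\hat\vt_n$. Since $\E Z_0^4<\infty$, we have $\P(\max_{t\le n}Z_t^2>\sqrt n)\to0$. Lemma \ref{lem:self} with $m=\sqrt n$ gives $\P(T_n\le n^{3/4})\to1$. We improve this exponent in finitely many steps, by showing that for $6\eta\le\nu\le3/4$,
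\begin{equation}\label{boot}
\P(T_n\le n^\nu)\to1\quad\Longrightarrow\quad\P(T_n\le n^{\nu-\eta})\to1.
\end{equation}
On the event $\{T_n\le n^\nu\}$, Lemma \ref{lem:low}(a) gives $|\hat\theta_n-\theta_0|\le r:=Cn^{(\nu-1)/2}$ for $n$ large. Put
$$m=n^{\nu-2\eta},\qquad w=\lceil n^{\nu+\eta}\rceil,\qquad j=\lceil(\log n)^2\rceil.$$
By Markov's inequality, outside an event of probability at most $n^{2+p}(\E A_0^p)^j\to0$,
\begin{equation}\label{prod}
\prod_{i=s}^{u-1}A_i\le\frac1n\quad\text{whenever }1\le s<u\le n\text{ and }u-s\ge j.
\end{equation}

We claim that, for $n$ large and on these events, every $t\in(w,n]$ satisfies
\begin{equation}\label{sync}
\max_{t-w\le s\le t}rR_s\le\eps/2\quad\Longrightarrow\quad|d_t|\le rR_t+1/n.
\end{equation}
Indeed, at most $n^\nu/\eps^2$ times $s\le n$ have $|d_s|>\eps$, and this number is $o(w/j)$. So $[t-w,t]$ contains an interval $[s,s+j]$ on which $|d_\cdot|\le\eps$. By \eqref{tube}, as long as $|d_s|,\dots,|d_{u-1}|\le\eps$ we have
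$$|d_u|\le rR_u+\eps\prod_{i=s}^{u-1}A_i.$$
For $s+j\le u\le t$, the right-hand side is at most $rR_u+1/n\le\eps$, by \eqref{prod}. The induction therefore continues up to $u=t$, which proves \eqref{sync}.

Next we show that \eqref{sync} applies to every $t\le n$ with $Z_t^2>m$. The probability that some such $t$ is at most $w$ is $O(wm^{-2})=O(n^{5\eta-\nu})\to0$. For $s\le t$, the variables $R_s$ and $Z_t$ are independent. So the probability that $Z_t^2>m$ and $rR_s>\eps/2$, for some $t\le n$ and some $s\in[t-w,t]$, is
$$O\big(nwm^{-2}r^p\big)=O\big(n^{5\eta-(1-\nu)(p-2)/2}\big).$$
This tends to $0$, because $(1-\nu)(p-2)/2\ge(p-2)/8>5\eta$.

Consequently, with probability tending to one,
$$\sum_{t\le n}Z_t^4\bar q_t^21_{\{Z_t^2>m\}}\le C\sum_{t\le n}Z_t^4(r^2R_t^2+n^{-2}).$$
The right-hand side is $O_P(n^\nu)$, as $\E[Z_0^4R_0^2]=\E Z_0^4\,\E R_0^2<\infty$. Lemma \ref{lem:self} gives
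$$T_n=O_P(n^{\nu-2\eta}b_n+n^{2\eta})=o_P(n^{\nu-\eta}),$$
and \eqref{boot} is proved.

Iterating, we obtain $\P(T_n\le n^{6\eta})\to1$. The rate follows from Lemma \ref{lem:low}(a). Finally, for $\nu=6\eta$ we have $w<\lfloor\sqrt n\rfloor$ for $n$ large, and $r\max_{s\le n}R_s=O(n^{3\eta-1/2+1/p})\to0$ a.s. Applying \eqref{sync} at $t=\lfloor\sqrt n\rfloor$ gives the last assertion.\qed

\end{document}
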